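\documentclass[11pt,reqno,preprint]{article}

\usepackage{jheppub}
\usepackage{shuffle}

\newcommand{\eps}{\epsilon}
\newcommand{\pol}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\sgn}{\operatorname{sgn}}
\def\eqn#1{eq.~(\ref{#1})}

\title{\boldmath All linear relations among rational parts of one-loop gluon amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We find all linear relations with constant coefficients among the rational parts of one-loop, color-ordered, $n$-gluon amplitudes. In four dimensions, for every $n$ and every helicity configuration containing both helicities, they are generated by reflection and by fourfold shuffle sums. They leave exactly $c(n-1,1)+c(n-1,3)$ independent orderings, where $c$ is an unsigned Stirling number of the first kind. For a scalar loop in any even dimension $D\geq4$, the relations are generated by reflection and $D$-fold shuffle sums, and the count is $c(n-1,1)+c(n-1,3)+\dots+c(n-1,D-1)$. Completeness follows from a soft theorem that the rational part obeys on its own.}

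\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

A one-loop amplitude consists of scalar integrals, whose coefficients are fixed by four-dimensional unitarity cuts, and a rational part that these cuts miss. For $n$ gluons, both pieces are needed in $(n-1)!/2$ color orderings, and it is natural to ask how many of the orderings are independent. At tree level the Kleiss-Kuijf relations~\cite{KK} leave $(n-2)!$ of them. In this paper we answer the question for the rational part at one loop. Throughout, a relation means a linear relation with constant coefficients. Relations with momentum-dependent coefficients are studied in refs.~\cite{BDJS,KP}.

Most earlier work concerns the all-plus and one-minus amplitudes, which are entirely rational. Bjerrum-Bohr, Damgaard, Johansson and S{\o}ndergaard proposed relations for them and noticed that the independent orderings are counted by unsigned Stirling numbers $c(m,k)$, which enumerate permutations of $m$ letters with $k$ cycles~\cite{BDJS}. Dixon and Morales derived such relations from anomaly cancellation on twistor space and added a family of double-trace relations~\cite{DM}. For $n\leq8$ they verified that the counts are exactly $c(n-1,3)$ for all-plus and $c(n-1,1)+c(n-1,3)$ for one-minus. They asked which of the relations survive for the rational parts of other helicity amplitudes.

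Some constraints are known for general helicities. Boels and Isermann showed that the rational part vanishes when three gluons are replaced by photons~\cite{BI}. Lal and Raju showed that it depends on the representation of the matter in the loop only through the second- and fourth-order indices~\cite{LR}. Both results are four-dimensional, and both give only upper bounds on the number of independent orderings. They leave open whether a given helicity configuration obeys further relations.

Let $R_n(\sig)$ be the rational part of the scalar-loop subamplitude in an even dimension $D\geq4$, as defined in section~\ref{sec:rational}. For $D=4$ it is also, up to a sign, the rational part of the gluon and quark loops of QCD. We will prove the following for every $n\geq4$.
\begin{enumerate}
\item For any nonempty words $w_1,\dots,w_D$ that together contain each of $1,\dots,n-1$ once,
\begin{equation}
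\label{shufflereln}
\sum_{\sig\in w_1\shuffle w_2\shuffle\cdots\shuffle w_D}R_n(\sig,n)=0 .
\end{equation}
\item Every relation follows from \eqn{shufflereln}, cyclicity and reflection. The number of linearly independent orderings is exactly
\begin{equation}
\label{count}
c(n-1,1)+c(n-1,3)+\dots+c(n-1,D-1).
\end{equation}
For $D=4$ this holds separately for each helicity configuration in which both helicities occur. For $D>4$ it refers to relations that hold for all polarizations.
\end{enumerate}
The case $D=4$ of the first statement is in substance the result of Lal and Raju, and we claim no novelty for it. The new results are the second statement and the extension of the first to all even $D$. In particular, the count found in ref.~\cite{DM} for one negative helicity and $n\leq8$ holds for the rational part of every N$^k$MHV amplitude at every multiplicity.

Our proof of \eqn{shufflereln} extends to colored particles an idea of Bjerrum-Bohr and Vanhove~\cite{BV}, applied to photons in ref.~\cite{BBV}. They observed that a sum over all orderings makes each step of integral reduction remove two powers of loop momentum. We weight the sum by a polynomial in the ordering and keep track of its degree. For completeness we use soft limits to turn any additional relation into one at lower multiplicity.

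Section~\ref{sec:notation} fixes our conventions, and section~\ref{sec:orderings} describes functions of the color ordering. The rational part is defined in section~\ref{sec:rational}. We derive the relations in section~\ref{sec:relations} and prove that they are complete in section~\ref{sec:complete}. Section~\ref{sec:conclusions} contains our conclusions. An appendix evaluates a pole of certain photon amplitudes, which is needed only for $D\geq8$.

\section{Conventions and notation}
\label{sec:notation}

The external momenta $k_a$ and polarizations $\pol_a$ are complex and $D$-dimensional, and the loop momentum lives in $D-2\eps$ dimensions. The signature plays no role in identities among rational functions, so we use Euclidean propagators and drop overall constants.

We write $A_n(\sig)$ for the subamplitude with a massless complex scalar in the loop, where $\sig$ is a cyclic ordering of the legs. In four dimensions the gluon and quark loops are
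\begin{equation}
A_n^{[1]}=A_n^{\mathcal N=4}-4A_n^{\mathcal N=1}+A_n,\qquad
A_n^{[1/2]}=A_n^{\mathcal N=1}-A_n ,
\end{equation}
in the four-dimensional helicity scheme. The supersymmetric terms have no rational part~\cite{BDDK}, so it is enough to study $A_n$.

The diagrams for $A_n(\sig)$ are obtained by cutting $\sig$ into consecutive nonempty words $W$, each of which feeds a Berends-Giele current $J(W)$~\cite{BG}. A current attaches to the scalar loop through a cubic vertex $2\ell_W\cdot J(W)$, where $\ell_W$ is the average of the two adjacent loop momenta. Two neighboring currents may instead share a quartic vertex $-J(W)\cdot J(W')$. Tadpoles and diagrams with a current of $n-1$ legs are omitted as usual. The first two currents are $J(a)=\pol_a$ and
\begin{equation}
\label{J2}
J(ab)=\frac{2(\pol_a\cdot k_b)\,\pol_b-2(\pol_b\cdot k_a)\,\pol_a+(\pol_a\cdot\pol_b)(k_a-k_b)}{2k_a\cdot k_b}.
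\end{equation}
We use two standard properties of the currents. Each is orthogonal to its total momentum. Also, the sum $\sum_W J(W)\,W$ over the orderings of a fixed set of legs is a Lie polynomial, i.e.~a combination of nested commutators of the letters.

For a function $f$ on cyclic orderings we set
\begin{equation}
R_n[f]=\sum_\sig f(\sig)R_n(\sig),
\end{equation}
and similarly for $A_n[f]$. We call $f$ a relation if $R_n[f]$ vanishes identically. The reversed ordering is $\sig^T$, and the reflection identity reads $R_n(\sig^T)=(-1)^nR_n(\sig)$.

\section{Functions of the color ordering}
\label{sec:orderings}

\subsection{Degrees and jumps}

Let $\eta_{abc}(\sig)=+1$ if $a,b,c$ occur in this cyclic order in $\sig$, and $-1$ otherwise. If one leg is put last, say $n$, then $\eta_{ab}\equiv\eta_{abn}$ records whether $a$ precedes $b$, and $\eta_{abc}=\eta_{ab}+\eta_{bc}+\eta_{ca}$. The \emph{degree} of $f$ is its lowest degree as a polynomial in these signs. It does not depend on which leg is put last. This is the filtration of Varchenko and Gel'fand~\cite{VG}.

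The \emph{jump} of $f$ at a pair of legs is a function of the cyclic orderings $\tau$ from which $a$ has been removed,
\begin{equation}
(\Delta_{ab}f)(\tau)=f(\tau|_{b\to ab})-f(\tau|_{b\to ba}).
\end{equation}
Put a third leg last. Then only the terms of $f$ containing $\eta_{ab}$ survive in the jump, so a jump lowers the degree by at least one.

For $1\leq m\leq n-1$, the following three conditions are equivalent:
\begin{enumerate}
\item[(a)] $f$ has degree at most $n-1-m$.
\item[(b)] $f$ is a combination of indicator functions of $m$-fold shuffles $(w_1\shuffle\cdots\shuffle w_m,n)$.
\item[(c)] Every sequence of $n-m$ jumps annihilates $f$.
\end{enumerate}
An indicator function in (b) is a product of $n-1-m$ factors $(1+\eta_{ab})/2$, so (b) implies (a). We have just seen that (a) implies (c). Now regard $f$ as a linear functional on words in $1,\dots,n-1$. A product of $m-1$ Lie monomials contains $n-m$ commutators, so evaluating $f$ on it amounts to $n-m$ jumps. By the Poincar\'e-Birkhoff-Witt theorem, these products span a space of dimension $\sum_{i<m}c(n-1,i)$ whose annihilator is spanned by the $m$-fold shuffles~\cite{Reutenauer}. Hence (c) implies (b).

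We draw two conclusions. First, the functions of degree $n-\nu$, modulo those of lower degree, form a space of dimension $c(n-1,\nu-1)$, for $2\leq\nu\leq n$. Second, if $f$ has degree exactly $q\geq1$, then at least one of its jumps has degree exactly $q-1$.

The number $\nu$ is the order of a Casimir. In the symmetrized-trace basis~\cite{BM}, a Casimir of order $\nu$ is contracted with $\nu-1$ Lie monomials and with leg $n$. Thus \eqn{shufflereln} says that Casimirs of order greater than $D$ are absent from the rational part. The same filtration organizes relations among string amplitudes~\cite{Mafra,DS}.

\subsection{Reflection}

Reflection reverses every sign $\eta$, so it splits $f$ into even and odd parts whose degrees do not exceed that of $f$. The part with $f(\sig^T)=-(-1)^nf(\sig)$ is a relation by the reflection identity. We call $f$ \emph{proper} if $f(\sig^T)=(-1)^nf(\sig)$. A nonzero proper function has degree $n-\nu$ with $\nu$ even, and its jumps are proper.

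Both statements of the introduction, including the count (\ref{count}), therefore follow from a single one:
\begin{equation}
\label{criterion}
\text{a nonzero proper $f$ of degree $n-\nu$ is a relation}\quad\Longleftrightarrow\quad\nu>D .
\end{equation}

\section{Rational parts in even dimensions}
\label{sec:rational}

\subsection{Scalar integrals}

Consider a set $T$ of $j$ inverse propagators $P_i=(\ell+q_i)^2$. The scalar integral in $2(j+p)-2\eps$ dimensions is
\begin{equation}
I_T^{[p]}=\Gamma(\eps-p)\int d^j\alpha\,\delta\Bigl(1-\sum_i\alpha_i\Bigr)F^{p-\eps},
\qquad F=\sum_{i<l}\alpha_i\alpha_l(q_i-q_l)^2 .
\end{equation}
It is ultraviolet convergent for $p<0$. For $p\geq0$ it has a pole $U_T^{[p]}/\eps$, where $U_T^{[p]}$ is a polynomial in the invariants and $U_T^{[0]}=1/(j-1)!$.

Let $G_T$ be the Gram determinant of the differences of the $q_i$. When $G_T\neq0$, $F$ has a unique stationary point $\alpha^*$ on the plane $\sum_i\alpha_i=1$, with value $F_T^*$. Geometrically, $-\sum_i\alpha_i^*q_i$ is the center of the sphere through the points $-q_i$, and $F_T^*$ is its squared radius. Both $\alpha^*$ and $F_T^*$ are polynomials divided by $G_T$. The divergence theorem for the vector field $(\alpha-\alpha^*)F^{p-\eps}$ gives the dimension-shift identity~\cite{BDKpent}
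\begin{equation}
\label{dimshift}
(2p+j-1-2\eps)\,I_T^{[p]}=-2F_T^*\,I_T^{[p-1]}+\sum_{i\in T}\alpha_i^*\,I_{T\setminus i}^{[p]} .
\end{equation}

We apply it, replacing $2\eps I_T^{[p]}$ by $2U_T^{[p]}+O(\eps)$, until only integrals with $p<0$ and four-dimensional bubbles remain. Their coefficients are independent of $\eps$. The rational function $\rho_T^{[p]}$ that is left over vanishes for $p<0$, for $j=1$, and for $(j,p)=(2,0)$. Otherwise it is determined by
\begin{equation}
\label{rhorec}
(2p+j-1)\,\rho_T^{[p]}=-2F_T^*\,\rho_T^{[p-1]}+\sum_{i\in T}\alpha_i^*\,\rho_{T\setminus i}^{[p]}+2U_T^{[p]} .
\end{equation}
For a bubble with momentum $K$, $\rho^{[p]}$ is a multiple of $(K^2)^p$.

The first two solutions involve the harmonic numbers $H_j=\sum_{i\leq j}1/i$:
\begin{equation}
\label{rho01}
\rho_T^{[0]}=\frac{2(H_{j-1}-1)}{(j-1)!},\qquad
\rho_T^{[1]}=2(H_{j+1}-1)\,U_T^{[1]}+\frac{4\,\Phi_T}{(j+1)!},
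\end{equation}
where $\Phi_T=0$ for $j=1$ and
\begin{equation}
\label{Phirec}
\Phi_T=F_T^*+\sum_{i\in T}\alpha_i^*\,\Phi_{T\setminus i}.
\end{equation}
To check \eqn{rho01}, substitute it in \eqn{rhorec} and use the pole part of \eqn{dimshift}. For $p\geq1$, iterating \eqn{rhorec} then gives the leading behavior at $G_T=0$,
\begin{equation}
\label{leadingpole}
\rho_T^{[p]}=C_{j,p}\,(F_T^*)^{p-1}\Phi_T+O(G_T^{1-p}),
\end{equation}
with a nonzero constant $C_{j,p}$.

\subsection{Tensor integrals}

Our numerators are polynomials in the $D$-dimensional components of $\ell$. Take the $q_i$ to be generic at first. A component of $\ell$ along the span of the $q_i-q_l$ is a constant plus a combination of the differences $P_i-P_l$. Cancelling propagators repeatedly brings any integrand to the form~\cite{OPP}
\begin{equation}
\label{OPPform}
\sum_T\frac{N_T(\ell_\perp)}{\prod_{i\in T}P_i},
\end{equation}
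where $\ell_\perp$ is the component of $\ell+q_i$ orthogonal to the span for $T$. Terms with more than $D+1$ propagators have constant numerators and can be split by partial fractions into terms with $D+1$. After that the decomposition is unique, as one sees by taking cuts in order of decreasing size. None of the terms with $j>D$ contributes a rational part.

Odd powers of $\ell_\perp$ integrate to zero, and even powers shift the dimension,
\begin{equation}
\label{wick}
\ell_\perp^{\mu_1}\cdots\ell_\perp^{\mu_{2r}}\ \longrightarrow\
2^{-r}\sum_{\rm pairings}g_\perp\cdots g_\perp\;I_T^{[p]},\qquad p=\frac D2+r-j .
\end{equation}
We define $\Rat$ by replacing $I_T^{[p]}$ with $\rho_T^{[p]}$ here. By uniqueness, $\Rat$ is linear and is unaffected by cancelling propagators or by shifting or reversing $\ell$.

For a bubble, \eqn{wick} contains $r$ factors of $g_\perp=g-KK/K^2$, while $\rho^{[p]}\propto(K^2)^{D/2-2+r}$. The result is a polynomial in $K$. Hence $\Rat$ has poles only where a Gram determinant of three or more propagators vanishes. These determinants are nonzero for generic on-shell kinematics with $n\geq4$, so $\Rat$ extends to that case. We define $R_n(\sig)$ by applying it to the diagrams of $A_n(\sig)$.

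We must check that bubbles on a massless leg $a$, which integrate to zero, also contribute zero to $R_n$. This is the known absence of rational terms of infrared origin~\cite{BDDP}. At $K^2=0$, $\Rat$ of a bubble vanishes for $D>4$. For $D=4$ it depends only on the numerator along the line $\ell_a=xk_a$, on which both propagators vanish. So reduce a diagram to the form (\ref{OPPform}), leaving the bubble numerators unreduced. Multiply by the two inverse propagators next to leg $a$, and restrict to that line. The diagram gives zero because of its vertex $2\ell_a\cdot\pol_a$. A larger polygon containing both propagators has $\ell_\perp=0$ on the line, and its other denominators are linear in $x$, so it decays at large $x$. The bubble numerator is a polynomial in $x$, and it must therefore vanish on the line.

For $D=4$, the integrals with $p<0$ that occur are boxes and triangles, or reduce to them up to $O(\eps)$ with $\eps$-independent coefficients. Thus $R_n$ is the usual remainder after boxes, triangles and bubbles have been removed. For $D>4$ we take the construction above as the definition of the rational part.

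Finally, the Ward identities are derived by cancelling propagators and shifting $\ell$. The only terms left over contain the self-energy of an external leg contracted with its polarization. Since $\Rat$ of the self-energy is proportional to $(K^2)^{D/2-2}(K^2g^{\mu\nu}-K^\mu K^\nu)$, these terms vanish. So $R_n$ is gauge invariant on its own.

\section{Relations from integral reduction}
\label{sec:relations}

\subsection{Power counting with an ordering weight}

Let $f$ have degree at most $n-\nu$, with $\nu\geq5$. We will show that $A_n[f]$ is a combination, with $\eps$-independent coefficients, of scalar integrals that satisfy
\begin{equation}
\label{pbound}
p\leq\frac{D-\nu}{2}.
\end{equation}

Group the diagrams according to the partition of the legs into $m$ currents, and according to which currents share quartic vertices. Summing over the orderings within a current of $l$ legs evaluates $f$ on a Lie polynomial, so it applies $l-1$ jumps. What remains is a function of the cyclic order of the currents, of degree at most $m-\nu$. Requiring two currents to be adjacent does not raise this degree.

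If there are $m_4$ quartic vertices, the loop has $j=m-m_4$ vertices, of which $m-2m_4$ are cubic. Label the vertices by the blocks $A,B,\dots$ of a partition $\pi$ of the legs, with momenta $K_A$, and put one vertex last. Choose $\ell$ to be the average loop momentum at the last vertex. The average momentum at any other vertex is then
\begin{equation}
\label{ellA}
\ell_A=\ell+\frac12\sum_{B}\eta_{BA}K_B ,
\end{equation}
where $B$ runs over the vertices other than $A$ and the last one. Assign degree one to both $\ell$ and $\eta$, so that each cubic vertex has degree one. Then $A_n[f]$ is a sum of terms
\begin{equation}
\label{bracket}
\langle N\rangle_\pi=\sum_{\text{orderings of }\pi}\int\frac{N(\ell,\eta)}{P_1\cdots P_j},
\qquad \deg N\leq(m-\nu)+(m-2m_4)=2j-\nu .
\end{equation}
Only $j\geq3$ occurs, because $N$ vanishes when the bound is negative.

We now reduce these terms while preserving the bound $\deg N\leq2j-\nu$. The quantity $2K_A\cdot\ell_A$ is the inverse propagator after $A$ minus the one before $A$. Cancelling either one merges $A$ with a neighbor $B$. Each ordering of the merged partition $\pi/AB$ arises twice, with opposite signs, so
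\begin{equation}
\label{pinch}
\langle 2K_A\cdot\ell_A\,N'\rangle_\pi=\sum_{B\neq A}\bigl\langle N'|_{AB}-N'|_{BA}\bigr\rangle_{\pi/AB}.
\end{equation}
If $B$ is not the last vertex, the new numerator is a jump of $N'$. If $B$ is the last vertex, we shift $\ell$ to restore our routing, and the new numerator is
\begin{equation}
N'\bigl(\ell+\tfrac12K_A,\ \eta_{CA}=+1\bigr)-N'\bigl(\ell-\tfrac12K_A,\ \eta_{CA}=-1\bigr),
\end{equation}
where the signs are fixed for all $C$. In both cases the terms of highest degree cancel. The right-hand side of \eqn{pinch} thus has one propagator fewer and degree at most $\deg N'-1$.

The span of the $K_A$ does not depend on the ordering, so we may write
\begin{equation}
N(\ell,\eta)=N(\ell_\perp,\eta)+\sum_A(K_A\cdot\ell)\,N_A(\ell,\eta),\qquad\deg N_A\leq\deg N-1 .
\end{equation}
Use \eqn{ellA} to trade $K_A\cdot\ell$ for $K_A\cdot\ell_A$ and terms linear in $\eta$. The terms linear in $\eta$ lower the power of $\ell$ without raising the total degree. By \eqn{pinch}, the term $K_A\cdot\ell_A$ lowers $j$ by one and the degree by at least two. The bound is therefore preserved.

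Induction on $j$, and on the power of $\ell$ at fixed $j$, leaves only transverse numerators of rank $2r\leq2j-\nu$. Equation~(\ref{wick}) then gives \eqn{pbound}. For $\nu>D$ every integral has $p<0$, and so $R_n[f]=0$. This proves \eqn{shufflereln} and one direction of \eqn{criterion}.

\subsection{Double-trace and three-photon relations}

The four-dimensional relations are the functions of degree at most $n-5$, together with reflection. They include the double-trace relations of ref.~\cite{DM}. To see this, split the legs into cyclic words $w$ and $w'$ of length at least two, and let $\chi_w$ indicate that the letters of $w$ occur in that cyclic order. Those relations correspond to
\begin{equation}
f=\bigl(\chi_w-(-1)^{|w|}\chi_{w^T}\bigr)\,\chi_{w'} .
\end{equation}
The function $\chi_w$ has degree at most $|w|-2$, and its terms of that degree cancel in the parentheses. So $f$ has degree at most $n-5$, and the double-trace relations hold for the rational part at any helicity.

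The three-photon relations are the functions that do not depend on the positions of three chosen legs. They too have degree at most $n-5$. For $n\leq8$ they account for the entire count~\cite{DM}, but this fails at $n=9$. Consider
\begin{equation}
L(f)=\sum_{\tau\in S_7}\sgn(\tau)\sum_{\rm orderings}
\Delta_{\tau_2\tau_3}\Delta_{\tau_4\tau_5}\Delta_{\tau_6\tau_7}f ,
\end{equation}
where the inner sum is over the cyclic orderings of the six remaining labels. The reflection relations at $n=9$ are even functions. Their triple jumps are odd, so $L$ annihilates them. For a three-photon relation, a term survives the jumps only if the photons are $\tau_1$, 8 and 9. The sum then antisymmetrizes a function of the cyclic order of six labels, which gives zero because a cyclic shift of six labels is odd.

On the other hand, $f=\eta_{123}\,\eta_{145}\,\eta_{167}$ has degree at most three, so it is a relation. Here $L(f)$ is a nonzero multiple of the antisymmetrization of $f$ in the labels $1,\dots,7$. That is in turn a nonzero multiple of the Pfaffian of the $6\times6$ antisymmetric matrix with ones above the diagonal, which equals one. This relation therefore does not follow from reflection and three-photon vanishing.

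\section{Completeness from soft limits}
\label{sec:complete}

\subsection{A soft theorem for the rational part}

The rational part has spurious poles that cancel only in the full amplitude, so its soft behavior cannot be read off from that of $A_n$. For $n\geq5$, take $k_a=\delta\,\hat k$ with $\hat k$ a generic null vector. Let the other momenta and polarizations be analytic in $\delta$ and tend to a generic $(n-1)$-point configuration. We will show that
\begin{equation}
\label{soft}
R_n(\dots,c,a,b,\dots)=\left(\frac{\pol_a\cdot k_b}{k_a\cdot k_b}-\frac{\pol_a\cdot k_c}{k_a\cdot k_c}\right)R_{n-1}(\dots,c,b,\dots)+O(\delta^0).
\end{equation}

We first show that $\Rat$ of every loop integral stays bounded if the coefficients of its numerator are analytic in $\delta$. If no vertex carries $k_a$ alone, the Gram determinants of three or more propagators have nonzero limits. Then $\Rat$ is analytic at $\delta=0$.

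Otherwise two of the offsets satisfy $q_1=q_0+\delta\hat k$. For a bubble there is nothing to prove, since $\Rat$ is a polynomial. For a larger polygon, use $\hat k$ in place of $q_1-q_0$ in the basis of the span. The Gram determinant of this basis has a nonzero limit. Every step of the tensor reduction then has bounded coefficients, except for
\begin{equation}
\hat k\cdot(\ell+q_0)=\frac{P_1-P_0}{2\delta}.
\end{equation}
This step produces the difference of two integrals, with $P_1$ and with $P_0$ removed, divided by $2\delta$. Their rational parts are analytic and agree at $\delta=0$, so the quotient is bounded.

It remains to bound $\rho_T^{[p]}$. The center of the sphere satisfies $\hat k\cdot(\ell+q_0)=0$ and the other linear conditions, so it has a finite limit. Hence $F_T^*$, $\alpha_0^*+\alpha_1^*$ and the remaining $\alpha_i^*$ are bounded, while $\alpha_1^*=O(1/\delta)$. In \eqn{rhorec} we write
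\begin{equation}
\alpha_0^*\rho_{T\setminus0}+\alpha_1^*\rho_{T\setminus1}
=(\alpha_0^*+\alpha_1^*)\,\rho_{T\setminus0}+\alpha_1^*\,(\rho_{T\setminus1}-\rho_{T\setminus0}).
\end{equation}
The last difference is $O(\delta)$. Boundedness follows by induction on $j$ and $p$.

A pole in $\delta$ can therefore come only from a tree propagator $1/(k_a+k_b)^2$, where $b$ is either neighbor of $a$. There are two classes of such diagrams.

In the first class, all legs other than $a$ and $b$ form one current $J_{\rm rest}=O(1/\delta)$. These diagrams sum to $\mathcal J\cdot J_{\rm rest}$, where $\mathcal J$ is the rational part of the one-loop current for legs $a$ and $b$. By the Ward identities, $\mathcal J$ is conserved and is gauge invariant in both legs. Gauge invariance excludes terms along $\pol_a^\mu$ or $\pol_b^\mu$, and it fixes the dependence on the polarizations. Conservation and dimensional analysis then give
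\begin{equation}
\mathcal J^\mu\propto(k_a\cdot k_b)^{D/2-2}\,(k_a-k_b)^\mu
\left(\pol_a\cdot\pol_b-\frac{\pol_a\cdot k_b\ \pol_b\cdot k_a}{k_a\cdot k_b}\right),
\end{equation}
which for $D=4$ is the familiar loop splitting structure~\cite{BC}. The last factor is bounded. Since $J_{\rm rest}$ is conserved, $(k_a-k_b)\cdot J_{\rm rest}=2k_a\cdot J_{\rm rest}$ is bounded too. So this class is $O(\delta^0)$.

The remaining singular diagrams contain the current $J(ab)$ or $J(ca)$, possibly inside a larger current. Those with $J(ab)$ are in one-to-one correspondence with the diagrams of $R_{n-1}$, with $\pol_b$ replaced by $J(ab)$. None of their loop vertices carries $k_a$ alone, so $\Rat$ commutes with the limit. By \eqn{J2},
\begin{equation}
J(ab)=\frac{\pol_a\cdot k_b}{k_a\cdot k_b}\,\pol_b-\frac{\pol_a\cdot\pol_b}{2k_a\cdot k_b}\,k_b+O(\delta^0).
\end{equation}
The term along $k_b$ drops out by gauge invariance of $R_{n-1}$. The current $J(ca)$ contributes in the same way with the opposite sign. This proves \eqn{soft}.

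\subsection{Descent to low multiplicity}

Summing \eqn{soft} against $f$ gives
\begin{equation}
R_n[f]=\sum_{b\neq a}\frac{\pol_a\cdot k_b}{k_a\cdot k_b}\,R_{n-1}[\Delta_{ab}f]+O(\delta^0).
\end{equation}
The soft factors have distinct poles as functions of $\hat k$. In four dimensions these lie at $\langle a\,b\rangle=0$ for positive helicity, and at $[a\,b]=0$ for negative helicity. Hence \emph{every jump of a relation is a relation}.

Suppose that $f$ is a nonzero proper relation of degree $n-\nu$, with $\nu\leq D$. If $n>\max(\nu,4)$, then by section~\ref{sec:orderings} some jump $\Delta_{ab}f$ has degree exactly $(n-1)-\nu$. It is a proper relation for $n-1$ gluons with the same $\nu$.

For $D=4$ we also need both helicities to remain present. Up to a sign and a relabeling, $\Delta_{ab}f$ equals $\Delta_{ba}f$, so we may remove either $a$ or $b$. At most one of them is the only gluon of its helicity, and we remove the other.

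Repeating this step, we arrive at one of two situations. If $\nu=2$ or $4$, we obtain a relation among the three orderings of four gluons. If $6\leq\nu\leq D$, we obtain a constant relation at $n=\nu$, which says that the $\nu$-photon amplitude has no rational part. We now exclude both.

\subsection{Four gluons}

Let $s=(k_1+k_2)^2$, $t=(k_2+k_3)^2$ and $u=-s-t$, and consider the orderings $(1234)$, $(1243)$ and $(1324)$. In four dimensions the rational parts are known~\cite{BK,Badger}. Up to a factor common to the three orderings, they are
\begin{align}
1^-2^+3^+4^+:&\qquad \frac{u^2}{st},\quad\frac{t^2}{su},\quad\frac{s^2}{tu},\\
\label{MHV4}
1^-2^-3^+4^+:&\qquad \frac{2}{9st},\quad\frac{2}{9su},\quad\frac{2}{9tu}-\frac1{s^2}.
\end{align}
Each set of three functions is linearly independent. The other mixed helicity configurations follow by parity and relabeling. This completes the proof for $D=4$.

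The 't~Hooft-Veltman scheme shifts the gluon-loop rational part by a multiple of the tree amplitude, which changes $2/9$ to $-1/9$ in \eqn{MHV4}. Tree amplitudes obey \eqn{shufflereln} and \eqn{soft}, so the result holds in that scheme as well.

For $D>4$, set every polarization equal to a unit vector $e$ orthogonal to all the momenta, and let $p=D/2-2\geq1$. Every diagram of $R_4(1234)$ other than the box is a multiple of $s^p$ or $(t-u)s^{p-1}$, or of the same expressions with $s\leftrightarrow t$. The box gives $12\rho^{[p]}_{\rm box}$. It has $F=s\alpha_1\alpha_3+t\alpha_2\alpha_4$, with $\alpha_1^*=\alpha_3^*=t/[2(s+t)]$ and $\alpha_2^*=\alpha_4^*=s/[2(s+t)]$. Its triangles depend on a single invariant and have $\Phi=s/4$ or $t/4$. So the only pole of $R_4(1234)$ is at $u=0$, and
\begin{equation}
F^*_{\rm box}=\frac{st}{4(s+t)},\qquad\Phi_{\rm box}=\frac{s^2+st+t^2}{4(s+t)} .
\end{equation}
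By \eqn{leadingpole} the pole is really present. The three orderings thus have poles in three different channels, and they are independent.

\subsection{Photons}

Now let $n=\nu$ be even with $6\leq\nu\leq D$, and let $f=1$. The momenta span at most $D-1$ dimensions, so we can again take all polarizations equal to $e$. Currents with more than one leg cancel in the sum over orderings. The remaining diagrams are labeled by partitions $\pi$ of the legs into $m_4$ pairs and $2r=\nu-2m_4$ single legs. Each pair gives a factor $-2$, and \eqn{wick} gives $(2r)!/r!$ for the cubic vertices. Therefore
\begin{equation}
\label{photons}
R_\nu[1]=\sum_\pi(-2)^{m_4}\frac{(2r)!}{r!}\,Z_p(\pi),\qquad
Z_p(\pi)=\sum_{\text{orderings of }\pi}\rho^{[p]},\qquad p=\frac{D-\nu}2 .
\end{equation}

For $\nu=D=2h$, \eqn{rho01} gives $Z_0=2(H_{\nu-m_4-1}-1)$. There are $\nu!/[2^{m_4}m_4!\,(2r)!]$ partitions with $m_4$ pairs, so
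\begin{equation}
R_D[1]=\frac{2\,(2h)!}{h!}\sum_{m_4=0}^h(-1)^{m_4}\binom h{m_4}H_{2h-1-m_4}=4(-1)^{h-1}(h-1)!\neq0 .
\end{equation}
The sum is the $(h-1)$-th forward difference of $1/x$ at $x=h$.

For $\nu<D$, we show in appendix~\ref{app:pole} that \eqn{photons} has a pole of order exactly $p$, so it is also nonzero. This completes the proof of \eqn{criterion} for every even $D\geq4$. The resulting counts are shown in table~\ref{tab:counts}.

\begin{table}[tbp]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$n$ & 4 & 5 & 6 & 7 & 8 & 9 & 10\\
\hline
$(n-1)!/2$ & 3 & 12 & 60 & 360 & 2520 & 20160 & 181440\\
$D=4$ & 3 & 12 & 59 & 345 & 2344 & 18172 & 158444\\
$D=6$ & 3 & 12 & 60 & 360 & 2519 & 20132 & 180893\\
$D=8$ & 3 & 12 & 60 & 360 & 2520 & 20160 & 181439\\
\hline
\end{tabular}
\caption{Values of \eqn{count}, the number of linearly independent orderings of the rational part. The $D=4$ row applies to every helicity configuration except all-plus and all-minus. Its entries for $n\leq8$ agree with the one-minus counts of ref.~\cite{DM}.}
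\label{tab:counts}
\end{table}

\section{Conclusions}
\label{sec:conclusions}

We have determined all constant-coefficient relations among the rational parts of one-loop gluon amplitudes. In four dimensions they are the same for every configuration containing both helicities. The rational parts of N$^k$MHV amplitudes obey all the relations of the one-minus amplitude and no others. The all-plus and all-minus amplitudes are exceptional: their three four-point orderings are equal, and they obey additional relations~\cite{BDJS,DM}.

In $D$ dimensions the rational part of the scalar loop contains the Casimirs of every even order up to $D$, with no constant relations among their coefficients. For $D=2m+2$ and $m\geq2$, the count (\ref{count}) equals the one that Mafra proposed for the $\zeta_2^m$ terms of open-superstring disk amplitudes~\cite{Mafra}. Ref.~\cite{DM} noted that the one-minus count supplies the $m=1$ member of that sequence. The whole sequence is thus realized by one-loop field theory. We do not have a direct map between the two sets of amplitudes, and it would be interesting to find one.

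It would also be worthwhile to treat fermion and gluon loops for $D>4$, where we have used only scalars, and to see whether a weighted reduction like that of section~\ref{sec:relations} constrains rational terms at two loops.

\appendix

\section{A pole of the photon amplitudes}
\label{app:pole}

Let $\nu\geq6$ be even and $p=(D-\nu)/2\geq1$. Let $\pi_0=\{1,2\}\{3,4\}\cdots$, which has $j=\nu/2\geq3$ blocks. We show that \eqn{photons} has a pole of order $p$ on the hypersurface $X$ where the Gram determinant $G_{\pi_0}$ vanishes.

\subsection{The other Gram determinants}

Let $V$ be the space spanned by the symbols $k_1,\dots,k_\nu$ modulo their sum, and let $V_\pi$ be the subspace spanned by the block momenta of $\pi$. The on-shell invariants form the linear space $\Lambda$ of symmetric bilinear forms $g$ on $V$ with $g(k_a,k_a)=0$. All of them are realized in $D-1$ dimensions. The determinant of $g$ on $V_\pi$ is $G_\pi$.

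Write the momenta in pair $A$ as $K_A/2\pm v_A$. The on-shell conditions are $v_A\cdot K_A=0$ and $v_A^2=-K_A^2/4$, so $g$ is unconstrained on $V_{\pi_0}$. Thus $G_{\pi_0}$ is a generic symmetric determinant of size $j-1\geq2$, and $X$ is irreducible and lies in no hyperplane. At a generic point of $X$, the radical of $g$ on $V_{\pi_0}$ is spanned by a generic vector $\gamma$. The tangent space of $X$ is given by $\delta g(\gamma,\gamma)=0$.

We claim that $G_\pi$ does not vanish identically on $X$ for any other partition with at least three blocks. Suppose it does. Locally on $X$ we can then choose an analytic nonzero $\gamma'\in V_\pi$ with $g(\gamma',V_\pi)=0$. Differentiating $g(\gamma',\gamma')=0$ shows that $\delta g(\gamma',\gamma')$ vanishes along $X$. Hence $\delta g(\gamma',\gamma')=\lambda\,\delta g(\gamma,\gamma)$ for some $\lambda$ and all $\delta g\in\Lambda$.

Write $\gamma=\sum_a\gamma_ak_a$ and $\gamma_{ab}=\gamma_a-\gamma_b$. For distinct $a,b,c,d$, the quadratic form $\gamma_{ab}\gamma_{cd}$ belongs to $\Lambda$. Therefore
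\begin{equation}
\label{gammas}
\gamma'_{ab}\gamma'_{cd}=\lambda\,\gamma_{ab}\gamma_{cd}.
\end{equation}

If $\lambda=0$, all but one of the $\gamma'_a$ are equal. Then $\gamma'\propto k_a$ for a block $\{a\}$ of $\pi$, and $k_a\cdot K_B$ vanishes on $X$ for each other block $B$. With three or more blocks this is a nontrivial linear condition, which is impossible.

If $\lambda\neq0$, apply \eqn{gammas} to two legs $c,d$ in different pairs and to their partners. This gives $\gamma'_{cd}\neq0$. So no block of $\pi$ meets two pairs, and $V_{\pi_0}\subset V_\pi$. Next take $a,b$ to be partners and $c,d$ from two other pairs, which gives $\gamma'_{ab}=0$. Thus $\gamma'$ lies in $V_{\pi_0}$ and is proportional to $\gamma$. Since $\pi\neq\pi_0$, some $v_A$ lies in $V_\pi$, and $\gamma\cdot v_A$ must vanish on $X$. But the products of $v_A$ with the pair momenta are constrained only by $v_A\cdot K_A=0$, and $\gamma$ is not proportional to $K_A$. This contradiction proves the claim.

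\subsection{Isolating one partition}

By the claim and \eqn{rhorec}, every $\rho^{[p]}$ has a pole of order at most $p$ along $X$. We now show that the order is lower for $Z_p(\pi)$ when $\pi\neq\pi_0$.

Take two orderings of $\pi$ that differ by exchanging adjacent blocks $A$ and $B$. Let $\alpha^*_{AB}$ and $\alpha^*_{BA}$ belong to the propagator between these blocks. Then
\begin{equation}
\label{alphasum}
\alpha^*_{AB}+\alpha^*_{BA}=-K_A\cdot K_B\,\frac{G_{\pi/AB}}{G_\pi}.
\end{equation}
To see this, note that the two simplices share a facet. Put one of its vertices at the origin, so that the remaining vertex is $K_A$ in one simplex and $K_B$ in the other. Let $N$ be the component of $K_A$ normal to the facet. Then the normal component of $K_B$ is $-N$, and $N^2=G_\pi/G_{\pi/AB}$. The two centers therefore differ by $(\alpha^*_{AB}+\alpha^*_{BA})N$. Their products with $K_A$ are $K_A^2/2$ and $K_A^2/2+K_A\cdot K_B$, which gives \eqn{alphasum}.

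Summing \eqn{rhorec} over the orderings of a partition $\pi$ with $j'\geq3$ blocks, we find
\begin{equation}
(2p+j'-1)Z_p(\pi)=\sum_{\rm orderings}\bigl(2U^{[p]}-2F^*\rho^{[p-1]}\bigr)
-\sum_{A<B}K_A\cdot K_B\,\frac{G_{\pi/AB}}{G_\pi}\,Z_p(\pi/AB).
\end{equation}
For $\pi\neq\pi_0$, the first sum has a pole of order at most $p-1$ along $X$. In the second sum, a term with $\pi/AB=\pi_0$ contains a factor $G_{\pi_0}$, which lowers its order to at most $p-1$. The other terms have order at most $p-1$ by induction on the number of blocks, starting from the polynomial case of two blocks.

So only $Z_p(\pi_0)$ can contribute a pole of order $p$ to \eqn{photons}. By \eqn{leadingpole}, it remains to show that
\begin{equation}
\label{Ydef}
Y=\sum_{\text{orderings of }\pi_0}(F^*)^{p-1}\Phi
\end{equation}
has a pole of order $p$.

\subsection{Cyclic kinematics}

The products $K_A\cdot K_B$ with $A\neq B$ are free variables. We choose
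\begin{equation}
K_A\cdot K_{A+1}=-\frac1{z_A}\qquad(A\bmod j),
\end{equation}
and set the others to zero. For a set $E$ of edges of this cycle, let $z_E=\sum_{A\in E}z_A$. Let $z$ be the sum over all $j$ edges.

By the matrix-tree theorem, $G_{\pi_0}=z/\prod_Az_A$. For a coarser partition, the numerator is instead a nonzero multilinear homogeneous polynomial of degree at least two. Such a polynomial is not divisible by $z$. It is therefore enough to find a pole $z^{-p}$ in $Y$ on this family.

Let $y_A+\tfrac12$ be the sum of the Feynman parameters along the loop from vertex $A$ to vertex $A+1$. The sum $b=\sum_Ay_A$ is a winding number minus $j/2$, so it depends only on the ordering. For a cycle with edge set $E$,
\begin{equation}
F=\sum_{A\in E}\frac{\frac14-y_A^2}{z_A},\qquad
y_A^*=\frac{b\,z_A}{z_E},\qquad
F^*=\sum_{A\in E}\frac1{4z_A}-\frac{b^2}{z_E}.
\end{equation}
Introduce the generating functions
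\begin{equation}
\Psi_E(\theta)=\sum_{\rm orderings}e^{b\theta}\,\Phi,\qquad
B_i(\theta)=\sum_{\rm orderings}e^{b\theta},\qquad i=|E|,
\end{equation}
and write $S=2\sinh(\theta/2)$, $C=\cosh(\theta/2)$ and $\partial=d/d\theta$.

In \eqn{Phirec}, terms that merge two blocks which are not neighbors on the cycle cancel in pairs, by \eqn{alphasum}. Merging $A$ with $A+1$ removes the edge $A$. It changes $b$ to $b\pm\tfrac12$, with weight $\alpha^*=\tfrac12\pm bz_A/z_E$, for the two orders of these blocks. For $i\geq3$ this gives
\begin{equation}
\label{Psirec}
\Psi_E=\Bigl(\sum_{A\in E}\frac1{4z_A}-\frac{\partial^2}{z_E}\Bigr)B_i
+\sum_{A\in E}\Bigl[C\,\Psi_{E\setminus A}-\frac{z_A}{z_E}\,\partial\bigl(S\,\Psi_{E\setminus A}\bigr)\Bigr],
\end{equation}
starting from $\Psi_E=\sum_{A\in E}1/(4z_A)$ at $i=2$. The same counting applied to $\sum\alpha^*=1$ gives $B_i=iCB_{i-1}-\partial(SB_{i-1})$ with $B_2=1$. Its solution is
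\begin{equation}
\label{Bi}
B_i=(-S)^i\,\partial^{i-2}S^{-2}.
\end{equation}

We claim that
\begin{equation}
\label{Psisol}
\Psi_E=\sum_{\emptyset\neq E'\subseteq E}\frac{\psi_{i,|E'|}}{z_{E'}},\qquad
\psi_{i,l}=(-S)^{i-l}\,\partial^iS^{l-2}+\delta_{l1}\frac{C\,B_{i+1}}{S^2}.
\end{equation}
At $i=2$ this gives $\psi_{2,1}=1/4$ and $\psi_{2,2}=0$, as required. Insert the first formula in \eqn{Psirec}, and use $\sum_{A\in E\setminus E'}z_A/(z_Ez_{E'})=1/z_{E'}-1/z_E$. The recursion is satisfied if
\begin{align}
\label{psi1}
\psi_{i,l}&=\tfrac14\delta_{l1}B_i-S^{i-l}\,\partial\bigl(S^{l+1-i}\psi_{i-1,l}\bigr)\qquad(l<i),\\
\label{psi2}
\psi_{i,i}&=-\partial^2B_i+\partial\sum_{l=1}^{i-1}\binom il S\,\psi_{i-1,l}.
\end{align}
Equation~(\ref{psi1}) follows by substitution, using $\partial C=S/4$ and \eqn{Bi}. For \eqn{psi2} we use the identity
\begin{equation}
\sum_{l=0}^i\binom il(-S)^{i-l}\,\partial^{i-1}S^{l-2}=0 .
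\end{equation}
Its left-hand side is the $(i-1)$-th derivative of $[S(\theta')-S(\theta)]^i/S(\theta')^2$ at $\theta'=\theta$. The identity turns the sum in \eqn{psi2} into
\begin{equation}
\partial^{i-1}S^{i-2}+(-S)^i\,\partial^{i-1}S^{-2}+\frac{iC}{S}B_i=\partial^{i-1}S^{i-2}+\partial B_i .
\end{equation}
The right-hand side of \eqn{psi2} is then $\partial^iS^{i-2}$, which proves \eqn{Psisol}.

For the full cycle, the residue of $\Psi$ at $z=0$ is thus $\partial^jS^{j-2}$. Each factor of $F^*$ in \eqn{Ydef} contributes $-b^2/z$, which acts as $-\partial^2/z$ on the generating function. We conclude that
\begin{equation}
Y=\frac{(-1)^{p-1}}{z^p}\,\partial^{\,j-2+2p}\bigl(2\sinh\tfrac\theta2\bigr)^{j-2}\Big|_{\theta=0}+O(z^{1-p}).
\end{equation}
For $j\geq3$, every power $\theta^{j-2+2p}$ occurs in $(2\sinh\tfrac\theta2)^{j-2}$ with a positive coefficient. The pole is therefore present, and $R_\nu[1]\neq0$.

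\end{document}
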